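\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\FF}[2]{{}_2F_3\left[\begin{array}{c}#1\\#2\end{array}\biggr|-x^2\right]}

\title{Exact positivity criteria for ${}_2F_3$ hypergeometric\\ functions and the sharp form of Gasper's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textsc{Abstract.} {\small For the hypergeometric function ${}_2F_3(a_1,a_2;b_1,b_2,b_3;-x^2)$ with $0<a_1\le a_2\le a_1+1/2$, we give necessary and sufficient conditions for nonnegativity on the critical plane $b_1+b_2+b_3=3a_1+a_2+1/2$ and in the octant $b_j>a_2$. In the disc circumscribed about the hexagonal face of the Newton polyhedron, the condition is one explicit inequality between gamma functions. As an application, we find all $(\alpha,\lambda)$ for which
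\[
\int_0^x (x-t)^\lambda\, t^{\lambda+1/2}J_\alpha(t)\,dt\ge0\qquad(x>0).
\]
We also prove that, away from the critical plane, the positivity region need not be convex and its boundary need not consist of finitely many analytic pieces.}

\section{Introduction}
The subject of this paper is the exact shape of the set of parameters for which
\begin{equation}\label{Phi}
\Phi(x)=\FF{a_1,\,a_2}{b_1,\,b_2,\,b_3}\qquad(0<a_1\le a_2,\ b_j>0)
\end{equation}
is nonnegative for all $x>0$. The best known instance is the problem of finding all $\alpha,\lambda,\mu$ such that
\begin{equation}\label{GI}
\int_0^x(x-t)^\lambda\,t^\mu J_\alpha(t)\,dt\ge0\qquad(x>0),
\end{equation}
which corresponds to $a_2=a_1+1/2$.

Building on Gasper's sums of squares method \cite{Ga1}, \cite{Ga2} and on the earlier papers \cite{CCY1}, \cite{CCY2}, \cite{CY}, Cho and Chung \cite{CC} proved nonnegativity on Newton polyhedra in the $(b_1,b_2,b_3)$-space. They also showed that $\Phi$ changes sign below the \emph{critical plane}
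\begin{equation}\label{CP}
b_1+b_2+b_3=3a_1+a_2+1/2 .
\end{equation}
The bottom face of their polyhedron is the hexagon in this plane whose vertices are the permutations of $(a_2,\,a_1+1/2,\,2a_1)$. The rest of the plane was left undecided, as was a region above it.

We determine the whole section of the positivity region by the critical plane when $a_2-a_1\le1/2$. In the closed disc circumscribed about the hexagon, with $b_j>a_1$, we prove (Theorem \ref{thmD}) that $\Phi\ge0$ if and only if
\begin{equation}\label{G}
\Gamma(b_1-a_1)\,\Gamma(b_2-a_1)\,\Gamma(b_3-a_1)\le\sqrt\pi\,\Gamma(a_1)\,\Gamma(a_2-a_1).
\end{equation}
Outside the disc one further condition is needed, namely that $\Phi$ be nonnegative at its first critical point (Theorem \ref{thmM}). That condition alone decides positivity in the three-dimensional region $b_j>a_2$, on and above the plane (Theorem \ref{thmO}). This settles the case $a_1=a_2$, apart from the faces on which $\Phi$ degenerates to a ${}_1F_2$.

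For \eqref{GI} the critical plane is $\mu=\lambda+1/2$. Gasper \cite{Ga1}, \cite{Ga2} conjectured and then proved this case for $0\le\lambda\le\alpha-1/2$, as a limit of a conjecture of Askey and Gasper \cite{AG} on Jacobi sums, and the same range was recovered in \cite{CC}. We find the exact range (Theorem \ref{thmG}). For $\alpha\ge-1/2$ it is given by $\lambda<\alpha+1/2$ and
\begin{equation}\label{GG}
\Gamma(\lambda+1)\,\Gamma\left(\frac{2\alpha-2\lambda+1}{4}\right)\le 2^\lambda\sqrt\pi\;\Gamma\left(\frac{2\alpha+2\lambda+3}{4}\right).
\end{equation}
For every $\alpha>1/2$, it extends Gasper's interval at both ends.

One might hope for an equally simple description of the entire region. In the Askey--Szeg\"o problem, which is the case $\lambda=0$ of \eqref{GI}, the curved part of the boundary is given by a single transcendental equation (Makai \cite{M}, Askey and Steinig \cite{AS}), and Castillo and Yakubovich \cite{CaY} have shown that it is analytic and convex. For ${}_1F_2$ functions, convexity of the region was conjectured in \cite{KSW}. We prove that neither feature holds for ${}_2F_3$ functions. For every $\alpha>-1/2$ the boundary of the region for \eqref{GI} has infinitely many points of non-analyticity (Theorem \ref{thmW}), and the positivity region of \eqref{Phi} can be non-convex (Theorem \ref{thmN}). We do not give a criterion for $a_2-a_1>1/2$, nor for points above the plane with some $b_j\le a_2$.

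Our proofs do not use sums of squares. We write the differential equation of $\Phi$ as an equation of third order with a forcing term, and study the quadratic form $2vv''-v'^2+Pv^2$, which is classical for such equations (see \cite{Gr}). Its derivative has no fixed sign here. The main step is to modify the form by a weight that depends on the solution at the point under examination, so that the form becomes monotone on one side of that point.

Throughout, ``$\Phi\ge0$'' and ``$\Phi>0$'' refer to all $x>0$. We denote by $e_1,e_2$ the first two elementary symmetric functions of three variables and by $\psi$ the digamma function.

\section{Necessities and transference}
We put
\[
a=a_1,\quad \delta=a_2-a_1,\quad c_j=b_j-a_1,\quad \epsilon=b_1+b_2+b_3-3a_1-a_2-\tfrac12,
\]
so that $e_1(c)=a+\delta+\frac12+\epsilon$. Let $\xi_1\le\xi_2\le\xi_3$ be the arrangement of $a_2,\,a_1+1/2,\,2a_1$. Its permutations will be called the \emph{vertices}. Until the end of Section 6 we order the parameters so that $b_1\le b_2\le b_3$.

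We use two facts from \cite[Propositions 2.1, 2.2]{CC}. If $\Phi\ge0$, then $c_j\ge0$ and $\epsilon\ge0$. Moreover, $\Phi$ then becomes strictly positive when any $b_j$ is increased (the transference principle).

For a fixed non-integer $\delta$, set $U(x)=\Gamma(a_1)\Gamma(a_2)x^{2a}\Phi(x)/\prod\Gamma(b_j)$. The standard expansion (\cite[16.11.8]{O}, \cite{Br}) reads, for any $m\ge1$,
\begin{equation}\label{AS}
U(x)=\sum_{k<m}\frac{A_k+B_kx^{-2\delta}}{x^{2k}}+\frac{x^{-\epsilon}}{\sqrt\pi}\Big[\cos(2x-\vartheta)+O(x^{-1})\Big]+O(x^{-2m})
\end{equation}
as $x\to\infty$, where $\vartheta=\pi(a+\epsilon/2)$ and
\[
A_k=\frac{(-1)^k\Gamma(a_1+k)\Gamma(\delta-k)}{k!\,\prod\Gamma(c_j-k)},\qquad
B_k=\frac{(-1)^k\Gamma(a_2+k)\Gamma(-\delta-k)}{k!\,\prod\Gamma(c_j-\delta-k)}.
\]
It is obtained from a Mellin--Barnes integral by Stirling's formula. It holds uniformly when $\operatorname{Im}x$ is bounded and the parameters stay in a small complex neighborhood of a given point, and so it may be differentiated. We record two consequences.

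\begin{itemize}
\item[(N)] If $\epsilon=0$ and $\Phi\ge0$, then $A_0\ge\pi^{-1/2}$. That is, $c_j>0$ and \eqref{G} holds.
\item[(O)] Let $c_j>0$ and $\Phi>0$. If $\epsilon>0$, then $\Phi>0$ for all nearby parameters. If $\epsilon=0$ and \eqref{G} is strict, then $\Phi>0$ at all nearby points of the critical plane.
\end{itemize}
When $\delta=0$, we regard \eqref{G} as automatically satisfied.

The next lemma is a direct consequence of a theorem of Alzer. The same convolution argument was used for ${}_1F_2$ functions in \cite{KSW}.

\begin{lemma}\label{lemA}
Let $a_1,a_2>0$, in either order. If
\[
b_1\ge\xi_1,\qquad b_1+b_2\ge\xi_1+\xi_2,\qquad b_1+b_2+b_3\ge\xi_1+\xi_2+\xi_3,
\]
then $\Phi\ge0$, and $\Phi>0$ unless $(b_1,b_2,b_3)$ is a vertex.
\end{lemma}

\begin{proof}
Under these conditions $R(s)=\prod\Gamma(s+\xi_j)/\Gamma(s+b_j)$ is completely monotone \cite[Theorem 10]{Al}. Hence $R(s)/R(0)=\int_{(0,1]}t^s\,dm(t)$ for a probability measure $m$, and termwise integration gives
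\begin{equation}\label{mix}
\Phi(x)=\int_{(0,1]}\Gamma(a_1+\tfrac12)^2\left(\frac{x\sqrt t}{2}\right)^{1-2a_1}J^2_{a_1-1/2}(x\sqrt t)\,dm(t).
\end{equation}
If $j$ is the first index with $b_j\ne\xi_j$, then $R$ has a pole at $-\xi_j$. So $m$ charges every neighborhood of $0$, where the integrand is positive.
\end{proof}

We shall use the constants
\begin{gather*}
K=\prod(c_j-\delta),\qquad \Pi=c_1c_2c_3,\qquad M=e_2(c)-\delta e_1(c)+\delta^2,\\
\beta=\frac12+\frac\epsilon3,\qquad \nu=a-\frac12+\frac\epsilon3,\qquad L=M-\beta(\nu+\beta),\qquad\omega=\nu^2-L .
\end{gather*}
Note that $\Pi=K+\delta M$. On the critical plane,
\begin{equation}\label{L0}
L=M-\frac a2=e_2(c)-e_2\left(a,\delta,\tfrac12\right)=\frac12\Big(\sum\xi_j^2-\sum b_j^2\Big).
\end{equation}
Thus the circumscribed disc is the set $L\ge0$, and the vertices are the points with $K=L=0$.

\begin{lemma}\label{lemB}
Let $\epsilon=0$ and $c_j>0$.
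\begin{itemize}
\item[\rm(i)] If $L\ge0$ and $K\ge0$, then $\Phi\ge0$, and $\Phi>0$ except at the vertices.
\item[\rm(ii)] If $L<0$ and $K\le0$, then \eqref{G} fails.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\prod(s+b_j)=\prod(s+\xi_j)+L(s+a_2)+K$. Euler's product therefore gives
\[
R(s)=\prod_{k=0}^\infty\left[1+\frac{L}{(s+k+a+\frac12)(s+k+2a)}+\frac{K}{\prod_j(s+k+\xi_j)}\right].
\]
In case (i) each factor is completely monotone, so \eqref{mix} holds. Unless $K=L=0$, the measure of the first factor has a positive density on $(0,1)$, and strict positivity follows. In case (ii) we have $\delta>0$ and each factor is less than $1$ at $s=-a$, whereas \eqref{G} says that $R(-a)\ge1$.
\end{proof}

\section{Differential equations and a quadratic identity}
In Sections 3--6 we assume $0\le\delta\le1/2$ and $c_j>0$. In these sections a prime denotes the derivative with respect to $\log x^2$, that is, $f'=\frac x2\,df/dx$.

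\subsection{Two auxiliary functions}
Write $\Phi=\sum f_kx^{2k}$ and define
\begin{align*}
\Psi&=\FF{a_1,\,a_2-1}{b_1,\,b_2,\,b_3}=1+(a_2-1)\sum_{k\ge1}\frac{f_kx^{2k}}{k+a_2-1},\\
\Omega&=\frac{x^2}{b_1b_2b_3}\FF{a_1,\,a_2}{b_1+1,\,b_2+1,\,b_3+1}=\sum_{k\ge1}\frac{f_{k-1}x^{2k}}{\prod(k+b_j-1)} .
\end{align*}
For $k\ge1$ and $s=k+a-1$, the coefficients of $x^{2k}$ in $\Psi-\Phi$ and in $\Omega$ are
\begin{equation}\label{coef}
-\frac{kf_k}{s+\delta}\qquad\text{and}\qquad-\frac{kf_k}{s(s+\delta)} .
\end{equation}

\begin{lemma}\label{lemP}
If $\epsilon\ge-1$, then $\Omega>0$ and $\Psi>\Phi$.
\end{lemma}

\begin{proof}
To apply Lemma \ref{lemA} to $\Omega$, we compare the numbers $c_j+1$ with $a,\delta,1/2$. Each exceeds $\delta$, any two have sum above $\delta+1/2$, and the total is larger by $\epsilon+3$. Next, by \eqref{coef},
\[
\Psi-\Phi=\frac{a_1x^2}{b_1b_2b_3}\FF{a_2,\,a_1+1}{b_1+1,\,b_2+1,\,b_3+1}.
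\]
Here we compare the numbers $c_j+1-\delta$ with $a_2,\,1-\delta,\,1/2$. Each exceeds $1-\delta$, any two have sum above $2-2\delta\ge(1-\delta)+1/2$, and the total is larger by $2-2\delta+\epsilon\ge0$.
\end{proof}

\begin{lemma}\label{lemE}
We have
\begin{equation}\label{E0}
\Phi''+\left(2a-\tfrac12+\epsilon\right)\Phi'+x^2\Phi=M(\Psi-\Phi)+\Pi\Omega .
\end{equation}
The functions $v=x^{2\nu}\Phi$, $w=x^{2\nu}\Psi$, $u=x^{2\nu}\Omega$ and $g=Mw+\Pi u$ satisfy
\begin{gather}
w'=(\beta-\delta)w+(a_2-1)v,\qquad u'=\beta u+w-v,\label{E1}\\
v''+\beta v'+(x^2+\beta^2-\omega)v=g,\label{E2}\\
v'''+(x^2-\omega)v'+\tfrac12x^2v=\left(\tfrac13\epsilon x^2+\nu L\right)v+K(w-v).\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
With $s=k+a-1$, we have $-s(s+\delta)f_{k-1}=kf_k\prod(s+c_j)$ and
\[
\prod(s+c_j)=s(s+\delta)\left(k+2a-\tfrac12+\epsilon\right)+Ms+\Pi .
\]
Together with \eqref{coef}, this gives \eqref{E0}. Equations \eqref{E1} also follow by comparing coefficients, and \eqref{E2} is \eqref{E0} written in terms of $v$. By \eqref{E1},
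\[
g'-\beta g=K(w-v)+(a-1)Mv .
\]
We substitute \eqref{E2} on the left and use the identity $(a-1)M+\beta(\beta^2-\omega)=\nu L$ to obtain \eqref{E3}.
\end{proof}

\subsection{The first critical point}
From now on $\epsilon\ge0$. Let $x_1$ be the least positive zero of $\Phi'$. If there is none, then $\Phi$ decreases to $0$ and is positive, and we put $x_1=\infty$, $\Phi(x_1)=0$.

\begin{lemma}\label{lemX}
We have $x_1>1$. If $M\ge0$, then
\begin{equation}\label{X}
x_1>a+\frac\epsilon2+\frac54,\qquad x_1^2+L>2a+\epsilon+\frac32 .
\end{equation}
\end{lemma}

\begin{proof}
The function $-\Phi'/x^2$ is a positive multiple of the function $\Phi_+$ obtained by raising all five parameters by $1$. For $s\ge1$,
\[
\prod(b_j+s)\ge(a+s)^2\big(a+s+e_1(c)\big)>(a_1+s)(a_2+s).
\]
So the series of $\Phi_+$ alternates with decreasing terms when $x\le1$, whence $x_1>1$.

For $\Phi_+$ the numbers $c_j,\delta,M,\Pi$ are unchanged and $\epsilon$ is lowered by $1$. If $M\ge0$, then \eqref{E0} and Lemma \ref{lemP} give
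\[
\Phi_+''+\gamma\Phi_+'+x^2\Phi_+>0,\qquad\gamma=2a+\epsilon+\tfrac12 .
\]
The function $\phi=\Gamma(\gamma+1)x^{-\gamma}J_\gamma(2x)$ solves the corresponding equation. Hence $x^{2\gamma}(\phi\Phi_+'-\Phi_+\phi')$ increases from $0$ as long as $\phi>0$, and $\Phi_+\ge\phi$ there. Thus $2x_1\ge j_\gamma$, the first positive zero of $J_\gamma$. Lorch's inequality $j_\gamma^2>(\gamma+1)(\gamma+5)$ \cite{Lo} gives $2x_1>\gamma+2$. Finally,
\[
-L\le\beta(\nu+\beta)\le(\nu+2\beta)^2/4\le\gamma^2/4,
\]
so that $x_1^2+L>\gamma+1$.
\end{proof}

\subsection{The quadratic form}
Given a smooth function $n(x)$, we put
\begin{equation}\label{Q}
r=\tfrac12\left(3\beta n-n'-n^2\right),\qquad Q_n=2vv''-v'^2+nvv'+(x^2-\omega+r)v^2 .
\end{equation}
For $n=0$, equation \eqref{E3} gives
\begin{equation}\label{Q0}
Q_0'=2v\left[\left(\tfrac13\epsilon x^2+\nu L\right)v+K(w-v)\right].
\end{equation}
In general,
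\[
Q_n'+nQ_n=Q_0'+v\left[3n(v''+\beta v')+\big(r'+nr+n(x^2-\omega)\big)v\right],
\]
and therefore, by \eqref{E2},
\begin{gather}
Q_n'+nQ_n=v\,\big(2Kw+3ng+hv\big),\label{Qn}\\
h=\tfrac23\epsilon x^2+2(\nu L-K)-2n(x^2-\omega)-3\beta^2n+r'+nr .\notag
\end{gather}

\begin{lemma}\label{lemQ}
\begin{itemize}
\item[\rm(i)] At a zero of $\Phi$ we have $Q_n\le0$, with equality if the zero is multiple.
\item[\rm(ii)] If $\Phi\ge0$ and $n,r$ are bounded on $(x_0,\infty)$, then $Q_n$ is not negative throughout $(x_0,\infty)$.
\item[\rm(iii)] If $x_1<\infty$ and $\Phi(x_1)\ge0$, then $Q_n\ge(x_1^2+L+n\nu+r)v^2$ at $x_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), suppose $Q_n<0$. Then $v>0$ by (i), and $\phi=v'/v$ satisfies
\[
2\phi'+\phi^2+n\phi+x^2-\omega+r<0 .
\]
Hence $2\phi'<-1-\phi^2/2$ for large $x$, which forces $\phi$ to reach $-\infty$ at a finite point. For (iii), note that $\Phi''(x_1)\ge0$, so that $v'=\nu v$ and $v''\ge\nu^2v$ at $x_1$.
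\end{proof}

\section{Choice of the weight}
When $a\le1/2$, the form $Q_0$ will suffice. In this section we assume $a>1/2$ and one of the following sets of conditions:
\begin{itemize}
\item[(I)] $\epsilon=0$, $K<0$ and $L\ge0$;
\item[(II)] $c_1>\delta$, $c_1+c_2<\delta+1/2$ and $L<0$.
\end{itemize}

\begin{lemma}\label{lemC}
In both cases $c_2>\delta$, $M>0$ and $\omega\ge0$. Moreover,
\[
-\delta<\frac KM<0\quad\text{in case {\rm(I)}},\qquad 0<\frac KM<\frac{1-2\delta}{8}\quad\text{in case {\rm(II)}}.
\]
\end{lemma}

\begin{proof}
Put $p_j=c_j-\delta$ and $T=e_1(p)$, so that $T>0$.

In case (I), the condition $K<0$ forces $p_1<0<p_2$. We have $M=L+a/2>0$ and $K+\delta M=\Pi>0$. Also
\[
e_2(p)\le p_1(T-p_1)+(T-p_1)^2/4\le T^2/4 .
\]
By \eqref{L0}, $L=e_2(p)-(a-\delta)(\frac12-\delta)\le\nu^2/4$, whence $\omega\ge0$.

In case (II), $\omega>0$ because $L<0$. Since $M=e_2(p)+\delta T+\delta^2\ge(p_1+p_2)p_3$, we get $K/M\le p_1p_2/(p_1+p_2)\le(p_1+p_2)/4<(1-2\delta)/8$.
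\end{proof}

\begin{lemma}\label{lemR}
Suppose that $\Phi\ge0$ on $(0,X]$ with $X>1$, and put $\rho=g/w$. Then $\rho>M$ on $(0,X]$, the function $\rho(x)/x$ is non-increasing there, and $\rho(1)\le5M/3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemP}, we have $y=\Omega/\Psi>0$ and $\theta=\Phi/\Psi\in[0,1)$ on $(0,X]$. Thus $\rho=M+\Pi y>M$. By \eqref{E1},
\[
y'=(1-\theta)(1+\delta y)+\theta(1-a)y\le1+y/2 .
\]
Lemma \ref{lemC} gives
\begin{equation}\label{PM}
\Pi/M=\delta+K/M\le\tfrac12\left(\tfrac12+\delta\right)\le\tfrac12 .
\end{equation}
Hence $\rho'\le\Pi+\Pi y/2\le\rho/2$, which means that $\rho/x$ is non-increasing.

Both $c_2$ and $c_1+c_3$ exceed $\delta$, so for $k\ge0$,
\[
\prod(b_j+k)\ge(a+k)(a+k+c_2)(a+k+c_1+c_3)\ge(a_1+k)(a_2+k)\left(2a+\tfrac12+k\right).
\]
Therefore $|f_k|$ decreases, and $B=b_1b_2b_3\ge\frac32a_1a_2$. At $x=1$ the series defining $\Omega$ and $\Psi$ alternate with decreasing terms. They give $\Omega(1)\le1/B$ and $\Psi(1)\ge1-a(a_2-1)_+/B$. Consequently
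\[
1/y(1)\ge B-a(a_2-1)_+\ge\tfrac32\,a\min(a_2,1)\ge\tfrac34\left(\tfrac12+\delta\right),
\]
and $\Pi y(1)\le2M/3$ by \eqref{PM}.
\end{proof}

Now let $x_0\ge x_1$ be a finite point such that $\Phi\ge0$ on $(0,x_0]$. We define
\begin{equation}\label{W}
\sigma(x)=\max\left(M,\ \rho(x_0)\frac{x}{x_0}\right),\qquad n=-\frac{2K}{3\sigma},\qquad E=(\operatorname{sgn}n)\,NQ_n,
\end{equation}
where $N$ is a positive solution of $N'=nN$. By Lemmas \ref{lemX} and \ref{lemR}, $x_0>7/4+\epsilon/2$, and the corner $x_*=Mx_0/\rho(x_0)$ of $\sigma$ satisfies $3/5\le x_*<x_0$. By Lemma \ref{lemC},
\begin{equation}\label{nb}
0<n<\tfrac13\quad\text{in case (I)},\qquad-\tfrac1{12}<n<0\quad\text{in case (II)}.
\end{equation}
We have $n'=0$ for $x<x_*$ and $n'=-n/2$ for $x>x_*$. Accordingly,
\begin{equation}\label{r}
r=\tfrac32\beta n-\tfrac12n^2\quad(x<x_*),\qquad r=\left(\tfrac32\beta+\tfrac14\right)n-\tfrac12n^2\quad(x>x_*).
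\end{equation}

\begin{proposition}\label{propK}
At least one of the following holds.
\begin{itemize}
\item[\rm(a)] $E(x_0)>0$.
\item[\rm(b)] $E(x)<E(x_0)$ for every $x>x_0$ such that $\Phi\ge0$ on $(0,x]$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{Qn}, for $x\ne x_*$,
\begin{equation}\label{dE}
E'=3|n|Nv\,\big[(\rho-\sigma)w+Hv\big],\qquad H=h/(3n).
\end{equation}
Using \eqref{r}, we find
\begin{align*}
H&=\left(1-\frac{\nu L}{K}\right)\sigma+\frac{2\epsilon x^2}{9n}-\frac23x^2+\frac23\omega-\beta^2+\frac\beta2n-\frac{n^2}{6}\\
&\qquad+\begin{cases}0&(x<x_*),\\[2pt] \dfrac n4-\dfrac\beta4-\dfrac1{24}&(x>x_*).\end{cases}
\end{align*}
We claim that
\begin{equation}\label{mon}
H(s)/s>H(x)/x\qquad\text{whenever}\quad x_*<s<x,\quad x\ge x_0 .
\end{equation}
Beyond $x_*$ the functions $\sigma/x$ and $xn$ are constant. Writing $m=n(s)$ and $n=n(x)$, we obtain
\begin{align*}
\frac{sx}{x-s}\left[\frac{H(s)}s-\frac{H(x)}x\right]
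&=\frac23sx+\frac23\omega-\left(\frac5{12}+\frac{5\epsilon}{12}+\frac{\epsilon^2}9\right)-\frac{2\epsilon sx}{9}\left(\frac1m+\frac1n\right)\\
&\quad+\left(\frac12+\frac\epsilon6\right)(m+n)-\frac{m^2+mn+n^2}{6}.
\end{align*}
Here $\omega\ge0$ and $sx\ge\frac35\left(\frac74+\frac\epsilon2\right)>1$. In case (I), $\epsilon=0$ and the second line is positive by \eqref{nb}, so the right side exceeds $\frac23-\frac5{12}$. In case (II), \eqref{nb} shows that it exceeds
\[
\frac23-\frac5{12}-\frac1{12}-\frac1{288}+\epsilon\left(\frac{16}3sx-\frac49-\frac\epsilon9\right)>0 .
\]
This proves \eqref{mon}.

\paragraph{Case 1. $H(x_0)\ge0$.}
By \eqref{mon}, $H>0$ on $(x_*,x_0)$. On $(0,x_*)$ the function $H$ is decreasing, and it jumps downward at $x_*$. Hence $H>0$ there as well. Lemma \ref{lemR} gives $\rho\ge\sigma$ on $(0,x_0]$, and by \eqref{r} the jump of $E$ at $x_*$ is $|n|Nv^2/4\ge0$. Thus $E$ is non-decreasing on $(0,x_0]$. As $x\to0$,
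\[
Q_n/v^2\longrightarrow L+n\left(\nu+\tfrac32\beta-\tfrac12n\right),
\]
which has the sign of $n$ in both cases. So $E>0$ near $0$, and (a) follows.

\paragraph{Case 2. $H(x_0)<0$.}
By \eqref{mon}, $H<0$ on $[x_0,\infty)$. As long as $\Phi$ stays nonnegative, Lemma \ref{lemR} gives $\rho\le\sigma$ beyond $x_0$. Then $E'<0$ except at the isolated zeros of $v$, and (b) follows.
\end{proof}

\section{The circumscribed disc}
Our first main result gives the positivity region in closed form.

\begin{theorem}\label{thmD}
Let $0<a_1\le a_2\le a_1+1/2$ and $b_j>a_1$. Suppose that \eqref{CP} holds and that
\[
b_1^2+b_2^2+b_3^2\le a_2^2+(a_1+1/2)^2+(2a_1)^2 .
\]
Then $\Phi\ge0$ if and only if \eqref{G} holds. In that case $\Phi>0$ unless $(b_1,b_2,b_3)$ is a vertex.
\end{theorem}

\begin{proof}
Necessity is (N). If $\delta=0$, then $K>0$ and Lemma \ref{lemB}(i) applies. We therefore assume $\delta>0$.

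\paragraph{Step 1.}
We show that $\Phi\ge0$ implies $\Phi>0$ at every point of the disc with $c_j>0$, other than a vertex. By Lemma \ref{lemB}(i), we may assume $K<0$. Suppose that $\Phi\ge0$ and $\Phi(x_0)=0$. This zero is multiple, so $x_0\ge x_1$ and $Q_n(x_0)=0$ for every weight $n$.

If $a\le1/2$, then $\nu L\le0$. By \eqref{Q0} and Lemma \ref{lemP}, $Q_0$ is strictly decreasing, so it is negative on $(x_0,\infty)$. If $a>1/2$, we are in case (I). With the weight \eqref{W} we have $E(x_0)=0$, so alternative (b) of Proposition \ref{propK} holds and $Q_n<0$ on $(x_0,\infty)$. Either conclusion contradicts Lemma \ref{lemQ}(ii).

\paragraph{Step 2.}
Let $\mathbf b$ satisfy the hypotheses and \eqref{G}, and let $\mathbf b_0$ be the center of the disc. Lemma \ref{lemA} applies to $\mathbf b_0$, so we may assume $\mathbf b\ne\mathbf b_0$. Put $\mathbf b_\tau=(1-\tau)\mathbf b_0+\tau\mathbf b$.

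The function $\sum\log\Gamma(c_j)$ is strictly convex, and its minimum on the plane is at $\mathbf b_0$. Hence \eqref{G} is strict at $\mathbf b_\tau$ for $0\le\tau<1$. In particular none of these points is a vertex, since equality holds at the vertices.

The set of $\tau\in[0,1)$ for which $\Phi>0$ contains $0$ by Lemma \ref{lemA}. It is open by (O) and closed by Step 1, so it is all of $[0,1)$. Letting $\tau\to1$ gives $\Phi\ge0$ at $\mathbf b$, and Step 1 gives strictness.
\end{proof}

\begin{remark}
No larger part of the curve of equality in \eqref{G} belongs to the positivity region. At a point of this curve outside the disc, we have $K>0$ by Lemma \ref{lemB}(ii), and hence $B_0<0$. The term $O(x^{-1})$ in \eqref{AS} equals a multiple of $x^{-1}\sin(2x-\vartheta)$ up to $O(x^{-2})$. So $U=B_0x^{-2\delta}+O(x^{-2})<0$ at all large $x$ with $\cos(2x-\vartheta)=-1$.
\end{remark}

\section{The first minimum and the main positivity result}
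When all denominator parameters exceed $a_2$, a single value of $\Phi$ decides positivity.

\begin{theorem}\label{thmO}
Let $0<a_1\le a_2\le a_1+1/2$ and $b_j>a_2$ for all $j$. Then $\Phi\ge0$ if and only if
\[
b_1+b_2+b_3\ge3a_1+a_2+1/2\qquad\text{and}\qquad\Phi(x_1)\ge0,
\]
where $x_1$ is the first positive critical point of $\Phi$. In that case $\Phi(x)>0$ for all $x\ne x_1$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof, and we may assume $x_1<\infty$. Note that $K>0$ and $M>0$.

If $c_1+c_2\ge\delta+\min(a,1/2)$, then $\Phi>0$ by Lemma \ref{lemA}. Otherwise $c_3-\epsilon>1/2\ge\delta$. Lowering $b_3$ by $\epsilon$ then gives a point of the critical plane whose constants $K^*,L^*$ satisfy $K^*>0$ and
\[
L^*-L=\epsilon\left[\frac{1+a}3+\frac{2\epsilon}9-(c_1+c_2-\delta)\right]\ge0 .
\]
If $L^*\ge0$, then $\Phi>0$ by Lemma \ref{lemB}(i) and transference. It remains to consider $L<0$ and $c_1+c_2<\delta+1/2$.

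We have $\Phi>0$ on $(0,x_1)$, and also immediately to the right of $x_1$. Indeed, if $v(x_1)=0$, then $v'=0$ and $v''\ge0$ there, and $v''=0$ would give $v'''=Kw>0$ by \eqref{E3}. Suppose that $\Phi$ has a zero beyond $x_1$, and let $x_2$ be the first one. We shall show that $Q_n(x_2)>0$ for a suitable $n$, contrary to Lemma \ref{lemQ}(i).

\paragraph{Case 1. $a\le1/2$.}
By \eqref{X}, $x_1^2+L>0$, so $Q_0(x_1)\ge0$ by Lemma \ref{lemQ}(iii). Since $\nu\le\epsilon/3$ and $L<0$, we have
\[
\tfrac13\epsilon x^2+\nu L\ge\tfrac13\epsilon(x^2+L)\ge0\qquad(x\ge x_1).
\]
By \eqref{Q0} and Lemma \ref{lemP}, $Q_0$ is strictly increasing on $[x_1,x_2]$.

\paragraph{Case 2. $a>1/2$.}
We are in case (II), and we take $x_0=x_1$ in \eqref{W}. By \eqref{X}, \eqref{nb} and \eqref{r}, at $x_1$ we have
\[
x_1^2+L+n\nu+r\ge2a+\epsilon+\frac32-\frac1{12}\left(a+\frac{5\epsilon}6+\frac12\right)-\frac1{288}>0 .
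\]
Hence $Q_n(x_1)\ge0$, that is, $E(x_1)\le0$. Alternative (b) of Proposition \ref{propK} now gives $E(x_2)<0$, that is, $Q_n(x_2)>0$.
\end{proof}

Combining the two theorems, we obtain the whole section by the critical plane.

\begin{theorem}\label{thmM}
Let $0<a_1\le a_2\le a_1+1/2$ and $b_j>a_1$, and suppose that \eqref{CP} holds. Then $\Phi\ge0$ if and only if \eqref{G} holds and $\Phi(x_1)\ge0$. In the circumscribed disc the second condition is redundant.
\end{theorem}

\begin{proof}
By (N) and Theorem \ref{thmD}, it suffices to prove sufficiency when $L<0$. Then $K>0$ by Lemma \ref{lemB}(ii). If $c_1>\delta$, Theorem \ref{thmO} applies. Otherwise $c_1\le c_2<\delta$.

If $a\ge1/2$, then $(c_1,c_2,c_3)$ strictly majorizes $(\delta,1/2,a)$. Since $\log\Gamma$ is strictly convex, this contradicts \eqref{G}. So $a<1/2$, and \eqref{L0} gives $-L\le e_2(a,\delta,\frac12)\le3/4<x_1^2$. The argument of Case 1 above used only $K>0$, $L<0$ and $x_1^2+L>0$, so it applies again.
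\end{proof}

\section{Fractional integrals of Bessel functions}
Let $\alpha>-1$, $\lambda>-1$ and $\alpha+\mu+1>0$. By termwise integration, the integral in \eqref{GI} is a positive multiple of $x^{\alpha+\lambda+\mu+1}\Phi(x/2)$, where
\begin{equation}\label{par}
a=\frac{\alpha+\mu+1}2,\qquad\delta=\frac12,\qquad
(c_1,c_2,c_3)=\left(\frac{\alpha-\mu+1}2,\ \frac{\lambda+1}2,\ \frac{\lambda+2}2\right).
\end{equation}
Here $\epsilon=\lambda+1/2-\mu$. The following theorem settles the critical case.

\begin{theorem}\label{thmG}
Let $\alpha>-1$, $\lambda>-1$ and $\alpha+\lambda+3/2>0$, and consider the inequality
\begin{equation}\label{GC}
\int_0^x(x-t)^\lambda\,t^{\lambda+1/2}J_\alpha(t)\,dt\ge0\qquad(x>0).
\end{equation}
\begin{itemize}
\item[\rm(i)] For $\alpha\ge-1/2$, it holds if and only if $\lambda<\alpha+1/2$ and \eqref{GG} holds. The set of such $\lambda$ is empty for $\alpha<1/2$ and is $\{0\}$ for $\alpha=1/2$. For $\alpha>1/2$ it is an interval $[\lambda_-,\lambda_+]$ with
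\[
-\tfrac12<\lambda_-<0,\qquad\alpha-\tfrac12<\lambda_+<\alpha+\tfrac12,
\]
on which \eqref{GC} is strict.
\item[\rm(ii)] For $\alpha<-1/2$, it holds if and only if $\lambda<\alpha+1/2$, \eqref{GG} holds and $\Phi(x_1)\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
The condition $c_1>0$ is $\lambda<\alpha+1/2$, and the duplication formula turns \eqref{G} into \eqref{GG}. Necessity follows from (N), and part (ii) from Theorem \ref{thmM}.

Let $\alpha\ge-1/2$, and write \eqref{GG} as $G\le1$, where
\[
G(\alpha,\lambda)=\frac{\Gamma(c_1)\Gamma(c_2)\Gamma(c_3)}{\pi\,\Gamma(a)} .
\]
Since $a\ge c_2$ and $\psi'$ is positive and decreasing, $\log G$ is strictly convex in $\lambda$. It tends to $+\infty$ as $\lambda\to\alpha+1/2$. Moreover $2\,\partial_\alpha\log G=\psi(c_1)-\psi(a)$ has the sign of $-(\lambda+1/2)$.

For $\lambda\le-1/2$, it follows that
\[
G(\alpha,\lambda)\ge G(-\tfrac12,\lambda)=1/\sin(-\pi\lambda/2)>1 .
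\]
For $\lambda>-1/2$, the function $G$ is strictly decreasing in $\alpha$. At $\alpha=1/2$, both $\log G$ and $\partial_\lambda\log G$ vanish at $\lambda=0$, so $G(1/2,\lambda)>1$ for $\lambda\ne0$. For $\alpha>1/2$, we have $G(\alpha,0)<1$ and $G(\alpha,\alpha-1/2)=2^{1/2-\alpha}<1$. This proves the stated description of the set $\{G\le1\}$.

It remains to check that this set lies in the disc, so that Theorem \ref{thmD} applies. We have $\alpha\ge1/2$ there, and
\[
8K=\lambda(\lambda+1)\left(\alpha-\lambda-\tfrac12\right),\qquad 4L=(2\alpha-1)\left(\lambda+\tfrac12\right)-\lambda^2 .
\]
If $K\le0$, then $L\ge0$ by Lemma \ref{lemB}(ii). If $K>0$, then $0<\lambda<\alpha-1/2$, and $L>0$ by the formula. The only vertex is $(\alpha,\lambda)=(1/2,0)$.
\end{proof}

\begin{remark}
For $\lambda=1$, Gasper's theorem requires $\alpha\ge3/2$, while the exact threshold given by \eqref{GG} is $\alpha\approx1.05$. Singular kernels are also admitted: for instance, \eqref{GC} holds for $(\alpha,\lambda)=(1,-1/4)$. Case (ii) is not vacuous, since $K$ and $L$ are both positive at $(\alpha,\lambda)=(-7/10,-3/4)$.
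\end{remark}

\section{The boundary away from the critical plane}
\subsection{Infinitely many analytic pieces}
Fix $\alpha$, and let $\mu^*(\lambda)$ be the supremum of those $\mu$ for which \eqref{GI} holds. The necessary conditions give $\mu^*\le\min(\lambda+1/2,\,\alpha+1)$. For $\alpha>1/2$, Theorem \ref{thmG} shows that $\mu^*=\lambda+1/2$ precisely on $[\lambda_-,\lambda_+]$.

\begin{theorem}\label{thmW}
For every $\alpha>-1/2$, the function $\mu^*$ fails to be real analytic at infinitely many points, which accumulate at $\alpha+3/2$ from the left. If $\alpha>1/2$, such points also accumulate at $\lambda_+$ from the right.
\end{theorem}

\begin{proof}
Let $P=(\lambda_0,\mu_0)$ be $(\alpha+3/2,\,\alpha+1)$ in the first case and $(\lambda_+,\,\lambda_++1/2)$ in the second. We first check that $\Phi>0$ at $P$ and that, as $\lambda\to\lambda_0$ from the indicated side,
\begin{equation}\label{lim}
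\mu^*(\lambda)\to\mu_0,\qquad\mu^*(\lambda)<\min(\lambda+1/2,\,\alpha+1).
\end{equation}
In the second case this follows from Theorem \ref{thmG} and transference. In the first case we use Gasper's theorem (\cite{Ga2}; see \cite[Section 9, (S3)]{CC}). It states that \eqref{GI} holds strictly for $\mu=(\lambda+\alpha+1/2)/2$ when $\alpha>-1/2$ and $|\alpha-1/2|<\lambda\le\alpha+3/2$. On the other hand, if $\mu=\alpha+1$ and $\lambda<\lambda_0$, then all $A_k$ vanish and $\epsilon<1$, so $U$ changes sign by \eqref{AS}.

At $(\lambda,\mu^*(\lambda))$ we have $\Phi\ge0$ by continuity. By \eqref{lim} and (O), $\Phi$ has a zero there. Since $\Phi>0$ at $P$, these zeros tend to infinity as $\lambda\to\lambda_0$.

On a small disc about $P$ we have $\epsilon<3/2$, and \eqref{AS} gives, uniformly,
\begin{align*}
dU/dx&=-2\pi^{-1/2}x^{-\epsilon}\left[\sin(2x-\vartheta)+o(1)\right],\\
d^2U/dx^2&=-4\pi^{-1/2}x^{-\epsilon}\left[\cos(2x-\vartheta)+o(1)\right].
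\end{align*}
Hence all large critical points of $U$ are non-degenerate, and the corresponding critical values $m_k(\lambda,\mu)$, $k\ge k_0$, are real analytic on the whole disc. For each $\lambda$ close to $\lambda_0$ on the indicated side, one of the numbers $m_k(\lambda,\mu^*(\lambda))$ vanishes.

Suppose that $\mu^*$ were analytic on an open interval on that side with endpoint $\lambda_0$. Some function $m_k(\lambda,\mu^*(\lambda))$ would have uncountably many zeros, and so would vanish identically. Letting $\lambda\to\lambda_0$ gives $m_k(P)=0$, which contradicts $\Phi>0$ at $P$.
\end{proof}

\subsection{Failure of convexity}
The results of \cite{CC} assert positivity on convex hulls of certain points of positivity. There is no general principle of this kind.

\begin{theorem}\label{thmN}
For $(a_1,a_2)=(8,\,21/2)$, the set $\mathcal P$ of all $(b_1,b_2,b_3)$ for which $\Phi\ge0$ is not convex.
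\end{theorem}

\begin{proof}
We use affine coordinates $(c,p,\eta)$ near $(0,1,0)$, defined by
\[
b_1=a_1+c,\qquad b_2=a_2+p,\qquad b_3=a_2+q,\qquad q=11-p-c-\eta .
\]
Then $\delta=5/2$ and $\epsilon=5-\eta$. At $(0,1,0)$ we have $\Phi>0$, by Lemma \ref{lemA} with $a_1,a_2$ interchanged. Every $A_k$ is divisible by $c$, so \eqref{AS} gives, for $V=x^5U$,
\begin{equation}\label{V}
V=cAx^5\left[1+O(x^{-2})\right]+B+\frac{x^\eta}{\sqrt\pi}\left[\cos(2x-\vartheta)+O(x^{-1})\right]+O(x^{-2}).
\end{equation}
The coefficients $A,B$ are analytic. At $c=\eta=0$ they reduce to
\[
A(p)=\frac{\Gamma(8)\Gamma(5/2)}{\Gamma(p+5/2)\Gamma(q+5/2)},\qquad B(p)=\frac{\Gamma(21/2)}{\Gamma(p)\Gamma(q)},\qquad q=11-p,
\]
and $B(1)>3$.

\paragraph{Step 1.}
By \eqref{V}, $(0,1,\eta)\notin\mathcal P$ for $\eta>0$. For each small $c>0$, on the other hand, $(c,1,\eta)\in\mathcal P$ once $\eta$ is small enough. Let $c(\eta)>0$ be the least $c\ge0$ with $(c,1,\eta)\in\mathcal P$. Then $c(\eta)\to0$ as $\eta\downarrow0$. At $(c(\eta),1,\eta)$ the function $V$ has at least one zero, by (O), and only finitely many.

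Let $x_0$ be any one of these zeros, so that $x_0\to\infty$ as $\eta\downarrow0$. Put $\gamma_0=c(\eta)Ax_0^5$. We use $V(x_0)=0$, and also $V\ge0$ at a point $x_0/2+O(1)$ where the cosine equals $-1$. This gives
\[
\gamma_0+B\le(1+o(1))\,\pi^{-1/2}x_0^\eta\le(1+o(1))\,(\gamma_0/32+B).
\]
It follows that $\gamma_0\to0$, $\pi^{-1/2}x_0^\eta\to B(1)$ and $\cos(2x_0-\vartheta)\to-1$.

\paragraph{Step 2.}
Rescale the parameters linearly by $c=\gamma x_0^{-5}$ and $\eta=\tau/\log x_0$, and put $\tau_0=\log(\sqrt\pi B(1))$. By Step 1 our point tends to $(\gamma,p,\tau)=(0,1,\tau_0)$. By \eqref{V},
\[
V(x_0+y)\longrightarrow\gamma A(p)+B(p)-\pi^{-1/2}e^\tau\cos2y,
\]
uniformly on a complex neighborhood of $(y,\gamma,p,\tau)=(0,0,1,\tau_0)$. We apply the implicit function theorem, first to the critical point in $y$ and then to the critical value. It shows that $V\ge0$ near $x_0$ if and only if $\gamma\ge\chi_{x_0}(p,\tau)$, where $\chi_{x_0}$ is analytic and converges with all derivatives to
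\[
\chi(p,\tau)=\big(\pi^{-1/2}e^\tau-B(p)\big)/A(p).
\]
At $(1,\tau_0)$, the second derivative of $\chi$ in the direction $\big(1,(\log A)'(1)\big)$ is $B(1)/A(1)$ times
\[
\psi'(1)+\psi'(10)-\big[\psi(7/2)-\psi(1)-\psi(25/2)+\psi(10)\big]^2 .
\]
We have $\psi'(10)<1/9$, $\psi(25/2)-\psi(10)<5/18$ and $\psi(7/2)-\psi(1)=46/15-2\log2>1.68$. So this number is less than $1.76-1.4^2<0$.

\paragraph{Step 3.}
Fix a small $\eta>0$ and return to the original coordinates. Near $(c(\eta),1,\eta)$, the function $V$ stays positive away from its zeros, by \eqref{V} and continuity. So $\mathcal P$ is locally the epigraph of the maximum of finitely many analytic functions, one for each zero. By Step 2, each of them has a direction of strict concavity at every nearby point. The maximum coincides with one of them on some open set, and hence it is not convex.
\end{proof}

\end{document}
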